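\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heavy fermions and a light particle in 2d]{Binding energy of heavy fermions and a light particle with 2d point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ identical fermions in the plane, each coupled by a point interaction to one further particle that is $\mu$ times lighter. We determine the ground state energy to leading exponential order as $\mu\to\infty$, uniformly in $N$. The rate is the maximum of a Weinstein functional of Thomas--Fermi type. It increases strictly until $\mu=4\pi N^2/a_*\approx1.074\,N^2$ and does not change when further fermions are added; here $a_*$ is the critical mass of the planar cubic Schr\"odinger equation. This proves the exponential law for heavy-light clusters predicted by Givois, Tononi, and Petrov. We also show that the energy is bounded below uniformly in $N$ at every mass ratio, and that for fixed $N$ it is of exact order $-\mu^{N-1}$. The proof combines Birman's formula and a multi-linear rearrangement inequality with an exact splitting of the energy form and a local exclusion principle that has the sharp semi-classical constant.
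\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the ground state energy of the planar $(N+1)$-body system with formal Hamiltonian
\begin{equation}\label{formal}
-\Delta_x-\frac1\mu\sum_{j=1}^N\Delta_{y_j}-g\sum_{j=1}^N\delta(x-y_j)\,.
\end{equation}
Here $Y=(y_1,\dots,y_N)\in\R^{2N}$ are the positions of identical spinless fermions, $x\in\R^2$ is the position of an impurity, $\mu>0$ is the mass of a fermion divided by that of the impurity, and $g$ is the infinitesimal coupling of a point interaction. Our interest is in a light impurity, $\mu\gg1$.

This model, the two-dimensional Fermi polaron, describes mixtures of cold atoms of unequal masses confined to a plane. A light impurity induces an attraction among the fermions, and the Pauli principle counteracts it. One asks how many fermions are held together, and with what energy. Clusters with two, three, and four fermions were found numerically above critical values of $\mu$ in \cite{PP,LP,LPC}. For large $N$, Givois, Tononi, and Petrov \cite{GTP} used a Thomas--Fermi mean-field theory and its leading correction. They predicted that the cluster is bound when $\mu>1.074\,N^2$, and that its energy is exponentially large in $N$, with a rate depending on $N^2/\mu$.

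To our knowledge, the rigorous literature has not reached this regime. A semi-bounded Hamiltonian for \eqref{formal} is provided by \cite{DFT,DR,GH}, with lower bounds that deteriorate as $N$ grows. Griesemer and Linden \cite{GL} obtained a bound independent of $N$ when the impurity is \emph{heavy}, namely $\mu<1/1.225$. They followed the three-dimensional work of Moser and Seiringer \cite{MS}, where a restriction on $\mu$ is necessary. The closest asymptotic result concerns identical bosons: Frank and Seiringer \cite{FS26} recently proved the exponential growth of the binding energy predicted by Hammer and Son \cite{HS}. In the present problem the fermions do not interact directly, and the rate is decided by their Fermi pressure.

We now define the model. Set
\[
b:=1+\frac1\mu\,,\qquad H_0:=-\Delta_x-\frac1\mu\sum_j\Delta_{y_j}\,,\qquad R_\lambda:=(H_0+\lambda)^{-1}\quad(\lambda>0)\,.
\]
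For $\xi_j\in L^2(\R^{2N})$ write $\xi_j\delta_j$ for the distribution $\xi_j(Y)\delta(x-y_j)$. The energy space consists of the functions, antisymmetric in $Y$, of the form
\begin{equation}\label{domain}
\Psi=\Phi+R_\lambda\sum_j\xi_j\delta_j\,,\qquad \Phi\in H^1(\R^{2+2N})\,,\quad\int\log(2+|P|)\,|\widehat\xi_j(P)|^2\,\ud P<\infty\,.
\end{equation}
The energy form $\cF$ is given by
\begin{align}
\cF[\Psi]+\lambda\|\Psi\|^2&=\big\|(H_0+\lambda)^{\frac12}\Phi\big\|^2+\Gamma_\lambda[\xi]\,,\label{form}\\
\Gamma_\lambda[\xi]&:=\frac1{4\pi b}\sum_j\Big\langle\xi_j,\log\Big(\frac{T_j+\lambda}{b}\Big)\xi_j\Big\rangle-\sum_{i\ne j}\langle\xi_i\delta_i,R_\lambda\xi_j\delta_j\rangle\,,\label{Gamma}
\end{align}
where $T_j:=-(1+\mu)^{-1}\Delta_{y_j}-\mu^{-1}\sum_{i\neq j}\Delta_{y_i}$. This is the standard closed form of \cite{DFT,GH}. Neither the form, nor its domain, nor the charges $\xi_j$ depend on $\lambda$. We put
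\[
E_N=E_N(\mu):=\inf\{\cF[\Psi]\,:\,\|\Psi\|=1\}\,.
\]
The unit of length is chosen so that $E_1=-b$. Any other scattering length is reached by a dilation, which leaves $E_N/E_1$ unchanged.

The effective problem involves the wave function $\phi$ of the impurity and the density $n$ of the fermions. For $\nu>0$ let
\begin{equation}\label{defL}
\cA_\nu:=\Big\{n\geqslant0\,:\int_{\R^2} n\leqslant\nu,\ 2\pi\!\int_{\R^2} n^2\leqslant1\Big\},\quad
\cL(\nu):=\sup_{\substack{n\in\cA_\nu\\ 0\neq\phi\in H^1}}\frac{4\pi\int n|\phi|^2}{\|\nabla\phi\|^2+\|\phi\|^2}\,.
\end{equation}
By scaling, $4\pi/\cL(\nu)$ is the largest $\gamma$ for which the Thomas--Fermi energy $\int(|\nabla\phi|^2+2\pi n^2-\gamma n|\phi|^2)$ is non-negative whenever $\|\phi\|=1$ and $\int n\leqslant\nu$. Up to normalisation, this is the functional used in \cite{GTP}.

Our main result is the following.

\begin{theorem}\label{th:main}
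For every $\mu>0$ one has $\inf_NE_N(\mu)>-\infty$. Moreover,
\begin{equation}\label{main}
\lim_{\mu\to\infty}\ \sup_{N\geqslant1}\ \bigg|\frac1{\sqrt\mu}\log\frac{E_N(\mu)}{E_1(\mu)}-\cL\Big(\frac N{\sqrt\mu}\Big)\bigg|=0\,.
\end{equation}
\end{theorem}

To describe the rate, let $Q\in H^1(\R^2)$ be the unique positive radial solution of $-\Delta Q+Q=Q^3$ \cite{Kwong}, and set
\[
a_*:=\|Q\|^2\approx11.70\,,\qquad\nu_*:=\sqrt{a_*/4\pi}\,.
\]

\begin{theorem}\label{th:rate}
For every $\nu>0$ the supremum in \eqref{defL} is attained by a radial pair $(n,\phi)$ with $\phi>0$. The function $\cL$ is continuous and tends to $0$ as $\nu\downarrow0$. It is strictly increasing on $(0,\nu_*]$ and equals $1/\nu_*$ on $[\nu_*,\infty)$.
\end{theorem}

Since $\nu_*^{-2}\approx1.074$, the point of saturation is the threshold of \cite{GTP}. The two theorems give at once:

\begin{corollary}\label{cor}
As $\mu\to\infty$,
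\[
\inf_NE_N=E_1\exp\Big((1+o(1))\sqrt{4\pi\mu/a_*}\,\Big)\,.
\]
If $0<\nu_1<\nu_2\leqslant\nu_*$ and $\mu$ is large, the binding inequality $E_N<E_{N-1}$ holds for some $N\in(\nu_1\sqrt\mu,\nu_2\sqrt\mu\,]$. The fermions in excess of $\nu_*\sqrt\mu$, however many, change $\log(E_N/E_1)$ by only $o(\sqrt\mu)$.
\end{corollary}

For fixed $N$ the same tools give the exact order of the energy.

\begin{theorem}\label{th:few}
For every $N\geqslant2$ there are $c_N,C_N>0$ such that
\[
c_N\,\mu^{N-1}\leqslant-E_N(\mu)\leqslant C_N\,\mu^{N-1}\qquad\forall\mu\geqslant1\,.
\]
In particular, $E_N<E_{N-1}<\dots<E_1$ for all sufficiently large $\mu$.
\end{theorem}

\begin{remark}
Our results for large $N$ are on the exponential scale. We do not prove that $E_N<E_{N-1}$ for \emph{every} $N$ below the threshold, nor that $E_N=E_{N-1}$ above it. We also do not address the prefactor computed in \cite{GTP}.
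\end{remark}

Two steps of the proof have analogues in the work of Georgiev, Michelangeli, and Scandone \cite{GMS} on the Hartree equation with one fixed point interaction. They separate the regular and singular parts of a function by Birman's formula. They then optimise a Weinstein functional by rearranging its constituents separately, using the Brascamp--Lieb--Luttinger inequality \cite{BLL}. We take two similar steps with $N$ moving centres. Birman's formula disposes of the regular part and leaves a quadratic form in the charges. For large $N$ this becomes a Weinstein functional, in which the charges and the density of centres are rearranged separately.

Two difficulties lie between these steps. First, the kinetic energy of each species is infinite, so the Born--Oppenheimer lower bound \cite{Ep} cannot be applied as it stands. We show that $\cF$ is exactly the sum of two renormalised forms, one for each species, with the same scattering length. Second, the mean-field energy is scale invariant. The Fermi pressure must therefore be extracted with its sharp constant at all scales at once, and uniformly in $N$. We do this with a partition of the plane that depends on the configuration. Local exclusion goes back to Dyson and Lenard \cite{DL}. Stopping-time partitions appear in \cite{Fef,LPS}, singular weights in \cite{FS12}, and Hardy inequalities for close pairs of fermions in \cite{LY,HHLT}.

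Section \ref{sec:split} contains the splitting, Section \ref{sec:wein} the proof of Theorem \ref{th:rate}, and Section \ref{sec:excl} the exclusion principle. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

As for notation, $\|\cdot\|$ is the $L^2$-norm, and $\langle\cdot,\cdot\rangle$ is anti-linear in the first entry. The Fourier transform is unitary. For $P=(p_1,\dots,p_N)$, the vector $P+ke_j$ has $k\in\R^2$ added to the $j$-th entry. $K_0$ is the modified Bessel function, and $G:=(2\pi)^{-1}K_0(|\cdot|)$ is the Green function of $1-\Delta$. We write $d(Y):=\min_{i\ne j}|y_i-y_j|$, with $d=\infty$ if $N=1$. Constants $c,C>0$ are independent of $N$ and $\mu$ unless this is indicated.

\section{Splitting of the energy form}\label{sec:split}

We begin with one particle and fixed, distinct centres $y_1,\dots,y_N$. The form $h_Y$ of the corresponding point interaction is defined on the functions
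\[
\psi=f+\sum_jq_j\,G\big(\kappa(\cdot-y_j)\big)\,,\qquad f\in H^1(\R^2)\,,\quad q_j\in\mathbb C\,,
\]
by Birman's formula \cite{AGHH,Teta}:
\begin{equation}\label{birman}
\begin{split}
h_Y[\psi]+\kappa^2\|\psi\|^2={}&\|\nabla f\|^2+\kappa^2\|f\|^2\\
&+\frac1{2\pi}\Big(\log\kappa\sum_j|q_j|^2-\sum_{i\ne j}\overline{q_i}\,q_jK_0(\kappa|y_i-y_j|)\Big)\,.
\end{split}
\end{equation}
The form does not depend on $\kappa>0$. For a single centre $x$ we write $h_{\{x\}}$.

Let $\Lambda(Y)\geqslant0$ be the largest eigenvalue of the matrix with entries $K_0(|y_i-y_j|)$ off the diagonal and $0$ on it. The entries are non-negative, so $\kappa\mapsto\Lambda(\kappa Y)$ is non-increasing. Hence there is a unique solution $\kappa(Y)\geqslant1$ of $\log\kappa=\Lambda(\kappa Y)$. With this choice of $\kappa$ the right side of \eqref{birman} is non-negative, and thus
\begin{equation}\label{kappa}
h_Y[\psi]\geqslant-\kappa(Y)^2\|\psi\|^2\,,\qquad\log\kappa(Y)=\Lambda\big(\kappa(Y)\,Y\big)\,.
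\end{equation}

Next we collect some elementary facts about $\cF$. For $i\ne j$,
\begin{equation}\label{off}
\langle\xi_i\delta_i,R_\lambda\xi_j\delta_j\rangle=\frac1{4\pi^2}\iint\frac{\overline{\widehat\xi_i(P+ke_i)}\;\widehat\xi_j(P+ke_j)}{|k|^2+|P|^2/\mu+\lambda}\,\ud k\,\ud P\,.
\end{equation}
Replace the variable $k$ by $k+p_i+p_j$. The first factor then does not depend on $p_i$, and the second does not depend on $p_j$. The kernel $(|p|^2+|p'|^2)^{-1}$ is bounded on $L^2(\R^2)$, by the Schur test with $|p|^{-1}$. So \eqref{off} converges absolutely and is at most $C\mu\|\xi_i\|\|\xi_j\|$ in modulus. In the same variables, the Cauchy--Schwarz inequality in $p_i$ and $p_j$ gives
\begin{equation}\label{offH2}
\iint\big|\widehat\xi_i(P+ke_i)\,\widehat\xi_j(P+ke_j)\big|\,\ud k\,\ud P\leqslant C\|\xi_i\|_{H^2}\|\xi_j\|_{H^2}\,.
\end{equation}
For the unitary dilation $\Psi_s:=s^{N+1}\Psi(s\,\cdot)$, using \eqref{form} with $s^2\lambda$ in place of $\lambda$ gives
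\begin{equation}\label{dilation}
s^{-2}\cF[\Psi_s]=\cF[\Psi]+\frac{\log s^2}{4\pi b}\sum_j\|\xi_j\|^2\,.
\end{equation}

Let $\cC$ be the space of antisymmetric functions
\begin{equation}\label{core}
\Psi=F+\sum_jq_j(Y)\,G(x-y_j)\,,\qquad F\in\mathcal S(\R^{2+2N})\,,\quad q_j\in C_c^\infty(\R^{2N})\,.
\end{equation}
By the Leibniz rule, $(H_0+\lambda)\big(q_jG(x-y_j)\big)-b\,q_j\delta_j\in H^{-1}$. Hence such a $\Psi$ has the form \eqref{domain} with $\xi_j=bq_j$. The form $\cF$ is continuous in the norms that appear in \eqref{domain}. Approximating first $\xi$ and then $\Phi$, and antisymmetrising, we see that $\cC$ is a form core. It does not depend on $\mu$.

\begin{proposition}\label{pr:split}
For $\Psi\in\cC$,
\begin{equation}\label{split}
\cF[\Psi]=\int h_Y[\Psi(\cdot,Y)]\,\ud Y+\frac1\mu\,\mathcal K[\Psi]\,,\qquad\mathcal K[\Psi]:=\sum_j\int h_{\{x\}}[\Psi]\,\ud x\prod_{i\ne j}\ud y_i\,,
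\end{equation}
where in the $j$-th term $h_{\{x\}}$ acts on the variable $y_j$.
\end{proposition}

\begin{proof}
Let $\theta_\eps$ be a standard radial mollifier on $\R^2$. A superscript $\eps$ denotes convolution with $\theta_\eps$ in $x$. Put
\[
\sigma_j^\eps:=q_j(Y)\theta_\eps(x-y_j)\,,\quad c_\eps:=\langle\theta_\eps,G*\theta_\eps\rangle\,,\quad B_j^\eps:=2\re\langle\sigma_j^\eps,\Psi^\eps\rangle-c_\eps\|q_j\|^2\,.
\]
We have $\Phi^\eps=\Psi^\eps-bR_\lambda\sum_j\sigma^\eps_j\to\Phi$ in $H^1$, and
\begin{equation*}\tag{a}
\|(H_0+\lambda)^{\frac12}\Phi^\eps\|^2=\|(H_0+\lambda)^{\frac12}\Psi^\eps\|^2-2b\sum_j\re\langle\sigma^\eps_j,\Psi^\eps\rangle+b^2\sum_{i,j}\langle\sigma_i^\eps,R_\lambda\sigma_j^\eps\rangle\,.
\end{equation*}
The terms with $i\neq j$ converge by dominated convergence in \eqref{off}. For $i=j$ we shift $P$ by $-ke_j$ and find that $\langle\sigma_j^\eps,R_\lambda\sigma_j^\eps\rangle-c_\eps\|q_j\|^2/b$ equals
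\[
\iint|\widehat q_j(P)|^2\,|\widehat{\theta_\eps}(k)|^2\bigg(\frac1{b\,|k-\frac{p_j}{1+\mu}|^2+T_j(P)+\lambda}-\frac1{b(|k|^2+1)}\bigg)\ud k\,\ud P\,,
\]
where $T_j(P)$ is the symbol of $T_j$. The bracket is $O(|k|^{-3})$, with a constant growing polynomially in $P$. Its integral over $k$ is $-\frac\pi b\log\frac{T_j(P)+\lambda}b$, and $\widehat{\theta_\eps}\to(2\pi)^{-1}$ boundedly. The last term of (a) is therefore $bc_\eps\sum_j\|q_j\|^2-\Gamma_\lambda[\xi]+o(1)$. Since $b=1+\mu^{-1}$, we obtain
\begin{equation}\label{limit}
\cF[\Psi]=\lim_{\eps\downarrow0}\Big[\Big(\|\nabla_x\Psi^\eps\|^2-\sum_jB^\eps_j\Big)+\frac1\mu\sum_j\Big(\|\nabla_{y_j}\Psi^\eps\|^2-B_j^\eps\Big)\Big]\,.
\end{equation}

To treat the first bracket, write $F^\eps=\Psi^\eps-(1-\Delta_x)^{-1}\sum_j\sigma_j^\eps$ and expand as in (a). The bracket equals
\[
\|\nabla_xF^\eps\|^2+\|F^\eps\|^2-\|\Psi^\eps\|^2-\sum_{i\ne j}\int\overline{q_i}\,q_j\,(\theta_\eps*G*\theta_\eps)(y_i-y_j)\,\ud Y\,.
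\]
By \eqref{birman} with $\kappa=1$, this tends to $\int h_Y[\Psi(\cdot,Y)]\,\ud Y$.

For the second bracket, let $\widetilde q_j$ be $q_j$ with $y_j$ replaced by $x$. Then $\widetilde q_j$ is independent of $y_j$, it has the same norm as $q_j$ in the remaining variables, and $|q_j-\widetilde q_j|\leqslant C_\Psi|x-y_j|$. Put $f_j^\eps:=\Psi^\eps-\widetilde q_j\,G^\eps(x-y_j)$. Expanding with $1-\Delta_{y_j}$ gives
\[
\|\nabla_{y_j}f_j^\eps\|^2+\|f_j^\eps\|^2-\|\Psi^\eps\|^2=\|\nabla_{y_j}\Psi^\eps\|^2-B_j^\eps+2\re\langle(q_j-\widetilde q_j)\theta_\eps(x-y_j),\Psi^\eps\rangle\,.
\]
The last term is $O(\eps|\log\eps|)$. Moreover $|z||\nabla G^\eps(z)|\leqslant Ce^{-|z|/2}$. So $f_j^\eps$ converges in $L^2$, together with its $y_j$-gradient, to $\Psi-\widetilde q_jG(x-y_j)$. By \eqref{birman} with $\kappa=1$, the left side tends to the $j$-th term of $\mathcal K[\Psi]$.
\end{proof}

\begin{lemma}\label{le:mono}
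$E_{N+1}\leqslant E_N$ for all $N$ and $\mu$.
\end{lemma}

\begin{proof}
A smooth cut-off at large distance changes only $F$ in \eqref{core}, and by an amount that tends to $0$ in $\mathcal S$. So it suffices to consider normalised $\Psi\in\cC$ of compact support. Take a normalised $v\in C_c^\infty(\R^2)$ supported far away. The $N+1$ terms of the normalised antisymmetric product $\Psi\wedge v$ have disjoint supports. Thus \eqref{limit} gives $\cF[\Psi\wedge v]=\cF[\Psi]+\mu^{-1}\|\nabla v\|^2$, and $\|\nabla v\|$ can be made arbitrarily small.
\end{proof}

\section{Maximisers of the Weinstein functional}\label{sec:wein}

For non-negative $u,n\in L^2(\R^2)$ with $u\ne0$, define
\[
\cW(u,n):=\frac2{\|u\|^2}\iint u(y)\sqrt{n(y)}\;K_0(|y-y'|)\;u(y')\sqrt{n(y')}\,\ud y\,\ud y'\,.
\]
This is the continuum version of the last term in \eqref{birman}. The operator $B:=\sqrt n\,(1-\Delta)^{-1/2}$ is bounded because $H^1\hookrightarrow L^4$. From $\|BB^*\|=\|B^*B\|$ we get
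\begin{equation}\label{dual}
\cL(\nu)=\sup_{n\in\cA_\nu}\ \sup_u\ \cW(u,n)\,.
\end{equation}

We use two known inequalities. The first is that of Brascamp, Lieb, and Luttinger \cite{BLL}: an integral $\int\prod_if_i(\sum_la_{il}z_l)\,\ud z$, with $f_i\geqslant0$, $a_{il}\in\R$, and $z_l\in\R^2$, does not decrease when each $f_i$ is replaced by its Schwarz symmetrisation $f_i^*$. As in \cite[Section 3]{GMS}, we apply it to five functions of two variables. This gives
\begin{equation}\label{BLL}
\cW(u,n)\leqslant\cW(u^*,n^*)\,.
\end{equation}
The second is Weinstein's inequality \cite{We},
\begin{equation}\label{GN}
\|\phi\|_{L^4}^4\leqslant\frac2{a_*}\|\nabla\phi\|^2\|\phi\|^2\leqslant\frac1{2a_*}\|\phi\|^4_{H^1}\,,\qquad\|\phi\|_{H^1}^2:=\|\nabla\phi\|^2+\|\phi\|^2\,.
\end{equation}
Both inequalities in \eqref{GN} are equalities for $\phi=Q$, since $\|\nabla Q\|^2=a_*$ and $\|Q\|_{L^4}^4=2a_*$.

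\begin{proof}[Proof of Theorem \ref{th:rate}]
By Cauchy--Schwarz and \eqref{GN},
\[
\cL(\nu)\leqslant4\pi(2\pi)^{-\frac12}(2a_*)^{-\frac12}=1/\nu_*\,.
\]
This value is reached by $\phi=Q$ and $n=(4\pi a_*)^{-1/2}Q^2$, for which $\int n=\nu_*$. So $\cL=1/\nu_*$ on $[\nu_*,\infty)$.

Clearly $\cL$ is positive and non-decreasing. Multiplying $n$ by a constant smaller than $1$ shows that $\cL(\nu)/\nu$ is non-increasing. Hence $\cL$ is continuous. Also $\|n\|_{L^{4/3}}\leqslant\sqrt\nu$ on $\cA_\nu$ and $H^1\hookrightarrow L^8$, so $\cL(\nu)\leqslant C\sqrt\nu$.

For existence, let $(u_k,n_k)$ be a maximising sequence for \eqref{dual} with $\|u_k\|=1$. By \eqref{BLL} we may take it radial. Set $\phi_k:=G*(u_k\sqrt{n_k})\geqslant0$. Then
\[
t_k:=\|\phi_k\|_{H^1}^2=\int\phi_ku_k\sqrt{n_k}=\frac{\cW(u_k,n_k)}{4\pi}\longrightarrow t:=\frac{\cL(\nu)}{4\pi}\,,\qquad t_k^2\leqslant\int n_k\phi_k^2\,.
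\]
Radial $H^1$-functions embed compactly in $L^4$ \cite{St}. So along a subsequence $\phi_k\to\phi$ weakly in $H^1$ and strongly in $L^4$, and $n_k\rightharpoonup n\in\cA_\nu$ weakly in $L^2$. Thus $\int n\phi^2\geqslant t^2$ and $\|\phi\|_{H^1}^2\leqslant t$, and $(n,\phi)$ is a maximiser. Its Euler--Lagrange equation is $(1-\Delta)\phi=t^{-1}n\phi$, whence $\phi>0$.

Finally, suppose that $\cL(\nu_1)=\cL(\nu_2)$ with $\nu_1<\nu_2$. Let $(n,\phi)$ be the maximiser just found for $\nu_1$, and put $\bar n:=(2\pi)^{-1/2}\|\phi\|_{L^4}^{-2}\,\phi^2$. For small $s>0$ we have $(1-s)n+s\bar n\in\cA_{\nu_2}$, and therefore $\int\bar n\phi^2\leqslant\int n\phi^2$. The equality case of Cauchy--Schwarz forces $n=\bar n$. The Euler--Lagrange equation and the uniqueness of $Q$ then show that $\phi$ is a multiple of $Q$. Hence $\nu_1\geqslant\int\bar n=\nu_*$.
\end{proof}

\section{Local exclusion in the presence of a point interaction}\label{sec:excl}

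In this section we bound $\mathcal K$ from below by a function of $Y$.

Let $n_0\in\mathbb N$ and $\ell_0\in(0,1]$. Consider $Y$ with distinct entries, none of them on a line of the dyadic grid generated by $\ell_0\mathbb Z^2$; almost every $Y$ is of this kind. Start from the tiling of $\R^2$ by squares of side $\ell_0$. Split into four every square that contains more than $n_0$ of the points, and repeat. After finitely many steps we reach a partition $\cP(Y)$.

Let $\cP'(Y)\subset\cP(Y)$ be the finite family of squares of side less than $\ell_0$, and let $N_S$ be the number of points in $S$. We define
\begin{equation}\label{nY}
n_Y:=\sum_{S\in\cP'(Y)}\frac{N_S}{|S|}\,\mathbf 1_S\,.
\end{equation}

\begin{proposition}\label{pr:excl}
For every $\eps\in(0,\frac12)$ there are $n_0$, $\ell_0$, and $C_\eps$ such that, for all $N$ and all $\Psi\in\cC$,
\begin{equation}\label{excl}
\mathcal K[\Psi]\geqslant\iint\Big(2\pi(1-\eps)\|n_Y\|^2+\frac{c\,\eps}{d(Y)^2}-C_\eps\Big)|\Psi|^2\,\ud x\,\ud Y\,.
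\end{equation}
\end{proposition}

We first absorb the point interaction into a weight. Fix a smooth, positive, non-increasing function $w$ on $(0,\infty)$ that equals $K_0$ on $(0,1]$ and is constant on $[2,\infty)$. Put $\omega(y):=w(|y|)$, and $V:=\Delta\omega/\omega$ for $y\ne0$. Then $V$ is bounded and vanishes for $|y|\geqslant2$.

\begin{lemma}\label{le:weight}
\begin{itemize}
\item[(i)] For $\psi$ in the domain of $h_{\{0\}}$,
\[
h_{\{0\}}[\psi]=\int\omega^2|\nabla(\psi/\omega)|^2-\int V|\psi|^2\,.
\]
\item[(ii)] On every circle, the average of $\omega^4$ is at most $C$ times its minimum.
\item[(iii)] For a square $S$ of side $\ell$ let $m_S:=\inf_S\omega$. Then $|S|^{-1}\int_S(\omega^2/m_S^2-1)^2\to0$ as $\ell\downarrow0$, uniformly in the position of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\psi=f+qG$. Functions vanishing near $0$ are dense in $H^1(\R^2)$. So \eqref{birman} and an integration by parts give
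\[
h_{\{0\}}[\psi]+\|\psi\|^2=\|f\|_{H^1}^2=\int G^2|\nabla(f/G)|^2=\int G^2|\nabla(\psi/G)|^2\,.
\]
Moreover,
\[
\omega^2|\nabla(\psi/\omega)|^2-G^2|\nabla(\psi/G)|^2=(V-1)|\psi|^2-\operatorname{div}\big(|\psi|^2\nabla\log(\omega/G)\big)\,.
\]
The field $\nabla\log(\omega/G)$ is smooth, bounded, and zero near the origin. Hence the divergence integrates to zero.

(ii) Since $r|w'(r)|\leqslant C$, we have
\begin{equation*}\tag{$*$}
0\leqslant\omega(y)-w(r)\leqslant C\log(r/|y|)\qquad\text{for }|y|\leqslant r\,.
\end{equation*}
Let $r$ be the maximum of $|y|$ on the circle, and let $\vartheta$ be the angle measured from a point where it is attained. Then $|y|\geqslant r|\cos(\vartheta/2)|$ on the circle. The claim follows from ($*$) and $\inf w>0$.

(iii) Use ($*$) with $r:=\sup_S|y|$, so that $m_S=w(r)$. If $r\geqslant\sqrt\ell$ and $\ell$ is small, then $\log(r/|y|)\leqslant C\sqrt\ell$ on $S$. If $r<\sqrt\ell$, then $m_S\geqslant c|\log\ell|$, while the average of $\log^4(r/|y|)$ over $S$ is at most $C$. In both cases the average of $(\omega/m_S-1)^4$ tends to $0$.
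\end{proof}

Now fix $x$. Put $\Omega(Y):=\prod_j\omega(y_j-x)$, and for antisymmetric $\varphi\in H^1(\R^{2N})$ let
\[
\mathcal T[\varphi]:=\sum_j\int\Omega^2|\nabla_{y_j}\varphi|^2\,\ud Y\,.
\]
The next two lemmas are uniform in $x$ and $N$.

\begin{lemma}\label{le:pair}
$\mathcal T[\varphi]\geqslant c\int d(Y)^{-2}\,\Omega^2|\varphi|^2\,\ud Y$.
\end{lemma}

\begin{proof}
For $i<j$ write $y_i=z+\frac r2(\cos\vartheta,\sin\vartheta)$ and $y_j=z-\frac r2(\cos\vartheta,\sin\vartheta)$. The function $\varphi$ changes sign under $\vartheta\mapsto\vartheta+\pi$. Therefore
\[
\sup_\vartheta|\varphi|^2\leqslant C\int|\partial_\vartheta\varphi|^2\,\ud\vartheta\leqslant Cr^2\int\big(|\nabla_{y_i}\varphi|^2+|\nabla_{y_j}\varphi|^2\big)\,\ud\vartheta\,.
\]
The two points run over the same circle. By Cauchy--Schwarz and Lemma \ref{le:weight}(ii), $\int\Omega^2\,\ud\vartheta\leqslant C\inf_\vartheta\Omega^2$. Hence
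\[
r^{-2}\int\Omega^2|\varphi|^2\,\ud\vartheta\leqslant C\int\Omega^2\big(|\nabla_{y_i}\varphi|^2+|\nabla_{y_j}\varphi|^2\big)\,\ud\vartheta\,.
\]
Call the pair \emph{isolated} if the disc with centre $z$ and radius $2r$ contains at most $25$ of the points. This condition does not involve $\vartheta$. So we may multiply the last inequality by its indicator, integrate over the other variables, and sum over all pairs.

A closest pair is isolated, because the discs of radius $d(Y)/2$ around the points are disjoint. On the other hand, each $i$ belongs to at most $24$ isolated pairs, because the disc associated with its farthest partner contains all its partners. The lemma follows.
\end{proof}

\begin{lemma}\label{le:stop}
For every $\eta\in(0,\frac13)$ there are $n_0$ and $\ell_0$ such that
\[
\mathcal T[\varphi]\geqslant2\pi(1-3\eta)\int\|n_Y\|^2\,\Omega^2|\varphi|^2\,\ud Y\,.
\]
\end{lemma}

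\begin{proof}
Let $e(m)$ be the sum of the lowest $m$ Neumann eigenvalues of the unit square. By Weyl's law,
\[
e(m)\geqslant2\pi(1-\eta)m^2-C_\eta\qquad\forall m\geqslant0\,.
\]
Choose $n_0$ with $22\,C_\eta\leqslant\eta n_0^2$.

For a square $S$ of side $\ell\leqslant\ell_0$, let $e_S(m)$ be the corresponding sum for the Rayleigh quotient $\int_S\omega^2|\nabla v|^2/\int_S\omega^2|v|^2$, with $\omega$ centred at $x$. The numerator is at least $m_S^2\int_S|\nabla v|^2$. By Lemma \ref{le:weight}(iii) and the embedding $H^1(S)\hookrightarrow L^4(S)$, the denominator is at most
\[
m_S^2\Big((1+\beta)\int_S|v|^2+\beta\ell^2\int_S|\nabla v|^2\Big)\,,
\]
where $\beta=\beta(\ell_0)\to0$ as $\ell_0\downarrow0$. By the min-max principle, if $t/\ell^2$ is the $k$-th unweighted eigenvalue, the $k$-th weighted one is at least $\ell^{-2}t/(1+\beta+\beta t)$. We can therefore fix $\ell_0$ so small that
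\begin{equation*}\tag{a}
e_S(m)\geqslant(1-\eta)\,e(m)/|S|\qquad\text{for }m\leqslant n_0\,.
\end{equation*}

Let $S_j(Y)\in\cP(Y)$ be the square containing $y_j$, and call $\prod_jS_j(Y)$ the \emph{cell} of $Y$. Any $Y'$ in this cell has the same number of points as $Y$ in every square of $\cP(Y)$. It thus has the same number in every square that was split, and so $\cP(Y')=\cP(Y)$. Consequently two cells are either equal or disjoint, and the countably many cells tile $\R^{2N}$ up to a null set.

On a cell the weight is a product, and $\varphi$ is antisymmetric in the variables that share a square. Summing the Pauli principle over the cells gives
\begin{equation*}\tag{b}
\mathcal T[\varphi]\geqslant\int\sum_{S\in\cP'(Y)}e_S(N_S)\,\Omega^2|\varphi|^2\,\ud Y\,.
\end{equation*}

It remains to absorb $C_\eta$. Call a split square \emph{minimal} if none of its four children is split. The minimal squares $M$ are disjoint. Each contains more than $n_0$ points, so $\int_Mn_Y^2\geqslant n_0^2/|M|$. Every split square contains a minimal one, and the inverse areas of the ancestors of $M$ form a geometric sequence. Hence
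\begin{equation*}\tag{c}
\sum_{S\in\cP'(Y)}\frac1{|S|}\leqslant16\sum_{S\text{ split}}\frac1{|S|}\leqslant\frac{64}3\sum_{M\text{ minimal}}\frac1{|M|}\leqslant\frac{22}{n_0^2}\,\|n_Y\|^2\,.
\end{equation*}
By (a) and (c), the sum in (b) is at least $(1-\eta)\big(2\pi(1-\eta)-\eta\big)\|n_Y\|^2$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:excl}]
Take $\eta=\eps/5$, and $n_0,\ell_0$ as in Lemma \ref{le:stop}. For almost every $x$, the function $\varphi:=\Psi(x,\cdot)/\Omega$ is antisymmetric. By Lemma \ref{le:weight}(i) and $\inf w>0$, it belongs to $H^1(\R^{2N})$, and
\[
\mathcal K[\Psi]=\int\mathcal T[\varphi]\,\ud x-\iint\sum_jV(y_j-x)\,|\Psi|^2\,\ud x\,\ud Y\,.
\]
Each square of $\cP(Y)$ of side $\ell_0$ contains at most $n_0$ points. Therefore
\[
\sum_jV(y_j-x)\leqslant C\Big(\frac{n_0}{\ell_0^2}+\int_{|y-x|\leqslant4}n_Y\Big)\leqslant C_\eps+\eta\|n_Y\|^2\,.
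\]
Now apply Lemma \ref{le:stop} to $(1-\eta)\mathcal T$ and Lemma \ref{le:pair} to $\eta\mathcal T$.
\end{proof}

\section{Lower bound on the energy}\label{sec:lower}

The next lemma passes from the matrix in Birman's formula to the Weinstein functional.

\begin{lemma}\label{le:kernel}
Let $\mu\geqslant1$ and $\eps\in(0,\frac12)$. Let $\cP$ be a partition of $\R^2$ into squares, each containing at most $n_0$ of the distinct points $y_1,\dots,y_N$. Set $n:=\sum N_S\mathbf 1_S/|S|$, the sum being over the squares of side at most $1$, and assume $\|n\|^2\leqslant\mu$. Then
\[
2\Lambda(Y)\leqslant(1+\eps)\sup_u\cW(u,n)+\eps\sqrt\mu+C_{\eps,n_0}\Big(\mu^{\frac14}+\log\Big(2+\frac1{d(Y)}\Big)\Big)\,.
\]
\end{lemma}

\begin{proof}
Consider a disc of radius $r\leqslant1$. By comparison of areas, it meets at most $C$ squares of side larger than $r$. The other squares that meet it lie in the concentric disc of radius $3r$, over which the integral of $n$ is at most $Cr\sqrt\mu$. So
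\begin{equation*}\tag{a}
\#\{j\,:\,|y_j-z|<r\}\leqslant C(n_0+r\sqrt\mu)\qquad\forall z\in\R^2,\ r\in(0,1]\,.
\end{equation*}
Write $r_{ij}:=|y_i-y_j|$ and fix $\rho\in(0,1)$. We split the matrix into the entries with $r_{ij}<\rho$ and those with $r_{ij}\geqslant\rho$.

The first part vanishes if $d(Y)\geqslant\rho$. Otherwise let $M_i(r)$ be the number of $j\ne i$ with $r_{ij}<r$. Since $K_0(r)\leqslant C\log(2/r)$ for $r\leqslant1$, the $i$-th row sum is at most
\[
C\Big(M_i(\rho)\log\frac2\rho+\int_{d(Y)}^\rho M_i(r)\,\frac{\ud r}r\Big)\leqslant Cn_0\log\frac2{d(Y)}+C\rho\log\frac2\rho\,\sqrt\mu\,,
\]
by (a). The same bound holds for the norm of the first part. We fix $\rho$ so that the last term is at most $\frac\eps2\sqrt\mu$.

The entries of the second part are at most $C_\rho e^{-r_{ij}}$. Since $|K_0'|\leqslant C(1+r^{-1})K_0$, there is $\tau\in(0,1)$, depending only on $\eps$, such that
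\begin{equation*}\tag{b}
K_0(r)\leqslant(1+\eps)K_0(r+3\tau)\qquad\forall r\geqslant\rho\,.
\end{equation*}
Let $J$ be the set of indices $j$ whose square $S_j$ has side at most $\tau$. A unit disc contains at most $Cn_0\tau^{-2}$ points with $j\notin J$. Together with (a), this gives for every $z$
\[
\sum_{j\notin J}e^{-|z-y_j|}\leqslant C_{\eps,n_0}\,,\qquad\sum_je^{-|z-y_j|}\leqslant C_{n_0}\sqrt\mu\,.
\]
By the Schur test, the blocks of the second part other than $J\times J$ have norm at most $C_{\eps,n_0}\mu^{1/4}$.

For the block $J\times J$ it suffices to consider vectors with $q_j\geqslant0$. Define $u\geqslant0$, vanishing where $n$ does, by
\[
u\sqrt n=\sum_{j\in J}\frac{q_j}{|S_j|}\,\mathbf 1_{S_j}\,.
\]
Then $\|u\|^2=\sum_SN_S^{-1}\big(\sum_{j\in J,\,y_j\in S}q_j\big)^2\leqslant\sum_{j\in J}q_j^2$, the first sum being over the occupied squares. For $i,j\in J$, $y\in S_i$, and $y'\in S_j$ we have $|y-y'|\leqslant r_{ij}+3\tau$. Hence (b) yields
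\[
2\sum_{i,j\in J,\ r_{ij}\geqslant\rho}q_iq_jK_0(r_{ij})\leqslant(1+\eps)\,\cW(u,n)\,\|u\|^2\,.
\]
Adding the three contributions proves the lemma.
\end{proof}

\begin{proposition}\label{pr:lower}
For every $\eps\in(0,\frac12)$ there is $C_\eps$ such that, for all $N\geqslant1$ and $\mu\geqslant1$,
\begin{equation}\label{lower}
\log|E_N|\leqslant\sqrt\mu\,\cL(N/\sqrt\mu)+C\eps\sqrt\mu+C_\eps\mu^{\frac14}\,.
\end{equation}
Moreover, $|E_N|\leqslant C(C\mu)^{N-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:mono}, $E_N\leqslant E_1<0$. Combining \eqref{split}, \eqref{kappa}, and \eqref{excl} on the core $\cC$, we find
\[
E_N\geqslant\operatorname*{ess\,inf}_Y\Big[\frac1\mu\Big(2\pi(1-\eps)\|n_Y\|^2+\frac{c\,\eps}{d(Y)^2}\Big)-\kappa(Y)^2\Big]-C_\eps\,.
\]
It is therefore enough to bound $\kappa:=\kappa(Y)$ for those $Y$ at which the square bracket is negative. For them,
\begin{equation}\label{apriori}
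2\pi\kappa^{-2}\|n_Y\|^2\leqslant\frac\mu{1-\eps}\,,\qquad d(\kappa Y)\geqslant\sqrt{c\,\eps/\mu}\,.
\end{equation}

If $\kappa\ell_0\leqslant1$ there is nothing to prove. Otherwise we apply Lemma \ref{le:kernel} to the points $\kappa Y$ and the dilated partition $\kappa\cP(Y)$. The squares of side at most $1$ all come from $\cP'(Y)$. So the density $n$ of that lemma satisfies $n\leqslant\kappa^{-2}n_Y(\cdot/\kappa)$. By \eqref{apriori},
\[
\|n\|^2\leqslant\mu\qquad\text{and}\qquad\Big(\frac{1-\eps}\mu\Big)^{\frac12}n\in\cA_{N/\sqrt\mu}\,.
\]
The functional $\cW$ is homogeneous of degree one in $n$. Thus \eqref{kappa} and \eqref{dual} give
\[
\log\kappa^2=2\Lambda(\kappa Y)\leqslant\frac{1+\eps}{\sqrt{1-\eps}}\,\sqrt\mu\,\cL(N/\sqrt\mu)+\eps\sqrt\mu+C_\eps\mu^{\frac14}\,.
\]
As $\cL\leqslant1/\nu_*$, this proves \eqref{lower}.

For the last statement take $\eps=\frac14$. By \eqref{apriori},
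\[
\log\kappa^2\leqslant2(N-1)K_0\big(d(\kappa Y)\big)\leqslant(N-1)(\log\mu+C)\,.\qedhere
\]
\end{proof}

\section{Upper bound on the energy and conclusion}\label{sec:upper}

\begin{proposition}\label{pr:upper}
Let $\nu>0$ and $0<L<\cL(\nu)$. There is $c_{\nu,L}>0$ such that, for all large $\mu$ and all $N\geqslant\nu\sqrt\mu$,
\[
E_N\leqslant-c_{\nu,L}\,\mu^{-4}e^{L\sqrt\mu}\,.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $\nu$ and $L$. Choose $n\in\cA_\nu$ and a real, normalised $\phi\in C_c^\infty(\R^2)$ with $4\pi\int n\phi^2>L(\|\nabla\phi\|^2+1)$. Cover the support of $\phi$ by finitely many disjoint squares $S$ of side $\ell$, and put $\nu_S:=\int_Sn$. Then $\sum_S\nu_S\leqslant\nu$ and $2\pi\sum_S\nu_S^2/\ell^2\leqslant1$. We fix $\ell$ small and $\tau<1$ close to $1$ so that
\begin{equation*}\tag{a}
\frac{4\pi}L\sum_S\nu_S\inf_S\phi^2>\|\nabla\phi\|^2+\tau^{-2}\,.
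\end{equation*}

Choose real $\chi_S\in C_c^\infty(S)$ with $\sum_{a\in\mathbb Z^2}\chi_S^2(y+\tau\ell a)=(\tau\ell)^{-2}$. The functions $\chi_S(y)e^{\mathrm ip\cdot y}$, $p\in\frac{2\pi}{\tau\ell}\mathbb Z^2$, are orthonormal and have kinetic energy $|p|^2+\|\nabla\chi_S\|^2$. In each $S$ take the $\lfloor\nu_S\sqrt\mu\rfloor$ of them with smallest $|p|$. Let $A$ be the normalised Slater determinant of all these orbitals. It has $N'\leqslant\nu\sqrt\mu$ particles, and by Lemma \ref{le:mono} it suffices to bound $E_{N'}$.

Counting lattice points gives
\[
\mu^{-1}\|\nabla A\|^2\leqslant\tau^{-2}+o(1)\,,\qquad\|A\|_{H^2}\leqslant C\mu\,.
\]
Set
\[
\Psi_0:=\phi(x)A(Y)\,,\qquad I:=\sum_j\|\phi(y_j)A\|^2\,,\qquad g:=\frac{4\pi}{L\sqrt\mu}\,.
\]
We have $I\geqslant\sum_S\lfloor\nu_S\sqrt\mu\rfloor\inf_S\phi^2$. So (a) implies, for large $\mu$,
\begin{equation*}\tag{b}
\langle\Psi_0,H_0\Psi_0\rangle-gI\leqslant-c\,.
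\end{equation*}

We now add a singular part to $\Psi_0$. Let
\[
\lambda:=\mu^4\,,\qquad\xi_j:=g\,\phi(y_j)A\,,\qquad\sigma:=\sum_j\xi_j\delta_j\,,\qquad\Psi:=\Psi_0+R_\lambda\sigma\,,
\]
and define $s$ by $s^2\lambda=e^{L\sqrt\mu}$. Then
\[
\sum_j\|\xi_j\|^2=g^2I\,,\quad\langle\Psi_0,\sigma\rangle=gI\,,\quad\|\xi_j\|_{H^2}\leqslant C\mu\,,\quad\|H_0\Psi_0\|\leqslant C\,.
\]
Integration in the momentum of the impurity gives $\|R_\lambda\xi_j\delta_j\|^2\leqslant\|\xi_j\|^2/(4\pi\lambda)$. Hence $\|R_\lambda\sigma\|\leqslant C\mu^{-3/2}$, and $\|\Psi\|\to1$. From \eqref{form} and $\lambda R_\lambda=1-H_0R_\lambda$ we obtain
\[
\begin{split}
\cF[\Psi]&\leqslant\langle\Psi_0,H_0\Psi_0\rangle-2\lambda\re\langle\Psi_0,R_\lambda\sigma\rangle+\Gamma_\lambda[\xi]\\
&\leqslant\langle\Psi_0,H_0\Psi_0\rangle-2gI+\Gamma_\lambda[\xi]+C\mu^{-\frac32}\,.
\end{split}
\]

By \eqref{off} and \eqref{offH2}, the off-diagonal terms of $\Gamma_\lambda[\xi]$ add up to at most $CN'^2\mu^2/\lambda\leqslant C/\mu$ in modulus. For the diagonal terms we use $b\geqslant1$ and $s^2\lambda\geqslant1$ to get
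\[
\frac1b\log\frac{s^2(T_j+\lambda)}b\leqslant\log(s^2\lambda)+\frac{T_j}\lambda=\frac{4\pi}g+\frac{T_j}\lambda\,.
\]
Here $\sum_j\langle\xi_j,T_j\xi_j\rangle/\lambda\leqslant C/\mu$. Thus \eqref{dilation} and (b) yield
\[
s^{-2}\cF[\Psi_s]\leqslant\langle\Psi_0,H_0\Psi_0\rangle-gI+C/\mu\leqslant-c/2\,.
\]
Since $s^2=\mu^{-4}e^{L\sqrt\mu}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $\mu\geqslant1$, the bound $\inf_NE_N>-\infty$ follows from \eqref{lower}, because $\cL$ is bounded. For $\mu<1$, by \eqref{split} the form differs on $\cC$ from the one with $\mu=1$ by $(\mu^{-1}-1)\mathcal K$. Proposition \ref{pr:excl} gives $\mathcal K[\Psi]\geqslant-C\|\Psi\|^2$, so $E_N(\mu)\geqslant E_N(1)-C/\mu$.

We turn to \eqref{main}. Since $\log|E_1|=\log b\to0$, one of the two inequalities is \eqref{lower}. For the other, fix $\eps>0$. By Theorem \ref{th:rate} there are $0<\nu_1<\dots<\nu_m=\nu_*$ with $\cL(\nu_1)\leqslant\eps$ and $\cL(\nu_{k+1})-\cL(\nu_k)\leqslant\eps$. Apply Proposition \ref{pr:upper} to each $\nu_k$, and use $E_N\leqslant E_1$ when $N<\nu_1\sqrt\mu$. For large $\mu$ and all $N$ we obtain
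\[
\mu^{-\frac12}\log(E_N/E_1)\geqslant\cL(N/\sqrt\mu)-2\eps\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:few}]
The bound $-E_N\leqslant C_N\mu^{N-1}$ is contained in Proposition \ref{pr:lower}. For the opposite bound we may assume that $\mu$ is large, since $E_N\leqslant-1$.

Fix a normalised antisymmetric $A\in C_c^\infty(\R^{2N})$. In \eqref{domain} take $\Phi=0$, $\xi_j=A$ for all $j$, and $\lambda=1/\mu$. In \eqref{off}, the region $|k|\geqslant1$ contributes $O(1)$ by \eqref{offH2}. In the region $|k|\leqslant1$ the numerator differs from $|\widehat A(P)|^2$ by $O(|k|)$ in $L^1(\ud P)$, and this difference also contributes $O(1)$. Hence, for $i\ne j$,
\[
\begin{split}
\langle\xi_i\delta_i,R_\lambda\xi_j\delta_j\rangle&=\frac1{4\pi}\int|\widehat A(P)|^2\log\Big(1+\frac\mu{1+|P|^2}\Big)\ud P+O(1)\\
&=\frac{\log\mu}{4\pi}+O(1)\,.
\end{split}
\]
Moreover, $T_j(P)+\lambda\leqslant(1+|P|^2)/\mu$. For $s^2\geqslant\mu$, formulas \eqref{form} and \eqref{dilation} therefore give
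\[
s^{-2}\cF[\Psi_s]+\frac1\mu\|\Psi\|^2\leqslant\frac N{4\pi}\Big(\log\frac{s^2}\mu-(N-1)\log\mu+C_N\Big)\,.
\]
The right side vanishes for $s^2/\mu=e^{-C_N}\mu^{N-1}$, a value that exceeds $1$ for large $\mu$. Thus $E_N\leqslant-e^{-C_N}\mu^{N-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{DFT} G.~F.~Dell'Antonio, R.~Figari, A.~Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 253--290.

\bibitem{DR} J.~Dimock, S.~G.~Rajeev, \emph{Multi-particle Schr\"odinger operators with point interactions in the plane}, J. Phys. A 37 (2004), 9157--9173.

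\bibitem{DL} F.~J.~Dyson, A.~Lenard, \emph{Stability of matter. I}, J. Math. Phys. 8 (1967), 423--434.

\bibitem{Ep} S.~T.~Epstein, \emph{Ground-state energy of a molecule in the adiabatic approximation}, J. Chem. Phys. 44 (1966), 836--837.

\bibitem{Fef} C.~Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem{FS12} R.~L.~Frank, R.~Seiringer, \emph{Lieb--Thirring inequality for a model of particles with point interactions}, J. Math. Phys. 53 (2012), 095201.

\bibitem{FS26} R.~L.~Frank, R.~Seiringer, \emph{Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669 (2026).

\bibitem{GMS} V.~Georgiev, A.~Michelangeli, R.~Scandone, \emph{Standing waves and global well-posedness for the 2d Hartree equation with a point interaction}, Comm. Partial Differential Equations 49 (2024).

\bibitem{GTP} J.~Givois, A.~Tononi, D.~S.~Petrov, \emph{Heavy-light $N+1$ clusters of two-dimensional fermions}, SciPost Phys. 17 (2024), 050.

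\bibitem{GH} M.~Griesemer, M.~Hofacker, \emph{From short-range to contact interactions in two-dimensional many-body quantum systems}, Ann. Henri Poincar\'e 23 (2022), 2769--2818.

\bibitem{GL} M.~Griesemer, U.~Linden, \emph{Stability of the two-dimensional Fermi polaron}, Lett. Math. Phys. 108 (2018), 1837--1849.

\bibitem{HS} H.-W.~Hammer, D.~T.~Son, \emph{Universal properties of two-dimensional boson droplets}, Phys. Rev. Lett. 93 (2004), 250408.

\bibitem{HHLT} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev, J.~Tidblom, \emph{Many-particle Hardy inequalities}, J. Lond. Math. Soc. 77 (2008), 99--114.

\bibitem{Kwong} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LP} J.~Levinsen, M.~M.~Parish, \emph{Bound states in a quasi-two-dimensional Fermi gas}, Phys. Rev. Lett. 110 (2013), 055304.

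\bibitem{LY} E.~H.~Lieb, H.-T.~Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. 118 (1988), 177--213.

\bibitem{LPC} R.~Liu, C.~Peng, X.~Cui, \emph{Universal tetramer and pentamer bound states in two-dimensional fermionic mixtures}, Phys. Rev. Lett. 129 (2022), 073401.

\bibitem{LPS} D.~Lundholm, F.~Portmann, J.~P.~Solovej, \emph{Lieb--Thirring bounds for interacting Bose gases}, Comm. Math. Phys. 335 (2015), 1019--1056.

\bibitem{MS} T.~Moser, R.~Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Comm. Math. Phys. 356 (2017), 329--355.

\bibitem{PP} L.~Pricoupenko, P.~Pedri, \emph{Universal $(1+2)$-body bound states in planar atomic waveguides}, Phys. Rev. A 82 (2010), 033625.

\bibitem{St} W.~A.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Teta} A.~Teta, \emph{Quadratic forms for singular perturbations of the Laplacian}, Publ. Res. Inst. Math. Sci. 26 (1990), 803--817.

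\bibitem{We} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
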